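\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Vstk}{\mathcal{V}\mathrm{stk}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}_\infty}
\newcommand{\PrL}{\mathcal{P}\mathrm{r}^{\mathrm{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Fl}{\mathbf{F}_\ell}
\newcommand{\ol}{\overline}
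\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A direct construction of the enhanced six operations\\ for diamonds and v-stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gulotta--Hansen--Weinstein on the six operations for fine maps of decent v-stacks, in its full $\infty$-categorical form. The functoriality of the canonical compactification takes the place of any theorem gluing open and proper pushforwards.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $p$ be a prime, and let $\Lambda$ be a ring with $n\Lambda=0$ for some $n$ prime to $p$. Scholze \cite{ECoD} attaches a category $D_{\et}(X,\Lambda)$ to every small v-stack $X$. He constructs $Rf_!$ when $f$ is compactifiable, representable in locally spatial diamonds and locally of finite dim.trg. We write $\E$ for this class of maps. Applications such as \cite{HKW} also need $Rf_!$ for maps with stacky fibers, and this was supplied by Gulotta, Hansen and Weinstein \cite{GHW}.

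The difficulty is homotopy coherence. The proof in \cite{GHW} uses the multisimplicial theorems of Liu--Zheng \cite{LZ,LZ2} to glue left adjoints for open immersions to right adjoints for proper maps. It introduces prespatial diamonds so that these theorems apply, and then runs the DESCENT program of \cite{LZ} three times.

Mann \cite{Man1,Man2}, Scholze \cite{Sch} and Heyer--Mann \cite{HM} have since made the extension steps much more transparent. Their constructions still begin with the gluing theorem and continue with a sequence of extensions. The gluing theorem has a second proof, by Cnossen--Lenz--Linskens \cite{CLL}, through parametrized higher category theory and a universal property of an $(\infty,2)$-category of iterated spans. For later developments in that direction, see \cite{CKN,Chu}.

A general gluing theorem has to compare all compactifications of a map. For v-stacks there is a functorial one. We show that this allows us to write down the coherent formalism on all of $\E$ at once, using only right adjoints. A single Kan extension then reaches the stacky maps.

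\subsection{Main results}

We recall the terminology of \cite{GHW}.

\begin{defn}
A \emph{chart} of a small v-stack $X$ is a surjection $U\to X$ from a locally separated locally spatial diamond which is representable in locally spatial diamonds and is, locally on $U$, separated and cohomologically smooth. One calls $X$ \emph{decent} if it has a chart, and if the pullback of its diagonal to any locally separated locally spatial diamond is again such a diamond.

A map $X\to Y$ of decent v-stacks is \emph{fine} if it lifts to a map $W\to V$, between charts of $X$ and $Y$, which is locally on $W$ compactifiable of finite dim.trg.
\end{defn}

\begin{thm}[Gulotta--Hansen--Weinstein]\label{main}
To each fine map $f\colon X\to Y$ of decent v-stacks one can attach a functor $Rf_!\colon D_{\et}(X,\Lambda)\to D_{\et}(Y,\Lambda)$ so that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item If $f$ is separated and representable in locally spatial diamonds, then $f\in\E$ and $Rf_!$ is the functor of \cite{ECoD}.
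\item The functors $Rf_!$ form a pseudo-functor from decent v-stacks and fine maps to triangulated categories.
\item $Rf_!(A\otimes f^*B)\cong Rf_!A\otimes B$, naturally in $A$ and $B$.
\item If $g\colon Y'\to Y$ is a map of decent v-stacks, and $f'$, $g'$ are the projections from $X\times_YY'$ to $Y'$, $X$, then $g^*Rf_!\cong Rf'_!g'^*$.
\item $Rf_!$ has a right adjoint $Rf^!$.
\end{enumerate}
\end{thm}

We also prove the enhanced form of this result (Theorem \ref{enhanced}). Here is the idea. For maps $X\to Y\to S$ in $\E$, compactify both $X$ and $Y$ over $S$. On sheaves with quasicompact support, $!$-pushforward from $X$ to $Y$ is then a restriction of $*$-pushforward between the compactifications, and right adjoints compose coherently for free. So we work with pairs $X/S$, and remove the base afterwards. There are three steps.

\begin{enumerate}[label=(\arabic*)]
\item We construct a functor on correspondences of pairs. It pushes forward along maps that fix the base, and pulls back along those maps $X'/S'\to X/S$ for which $X'\to X\times_SS'$ is a closed immersion. Its value on $X/S$ depends only on $X$.

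\item A correspondence $X\xleftarrow{g}Z\xrightarrow{f}Y$ with $f\in\E$ gives a zigzag of correspondences of pairs, which act as indicated:
\begin{equation}\label{zigzag}
X/X\xrightarrow{\ g^*\ }Z/Z\xleftarrow{\ \mathrm{id}\ }Z/Y\xrightarrow{\ f_!\ }Y/Y.
\end{equation}
One formula, \eqref{formula} below, does the same for any number of composable correspondences. Inverting the middle arrows gives the enhanced formalism for $\E$.

\item A fine map lies in $\E$ after one smooth cover of its source. It follows that left Kan extension from $\E$ leaves the categories of sheaves unchanged.
\end{enumerate}

\subsection{Comments and conventions}

Steps (1) and (2) are the contribution of this paper. The passage to right adjoints in step (1) is a variant of Barwick's unfurling \cite{Bar,HHLN}. Lemma \ref{support} uses an observation from the proof of \cite[Proposition 22.9]{ECoD}. Smooth codescent is known \cite[\S3.3]{GHW}, \cite[Lemma 4.7.1]{HM}. Step (3) is the Kan extension argument of \cite[Lemma A.5.11]{Man1} and \cite[Proposition 3.4.8]{HM}, and the class $\F$ below is modeled on the $\ell$-fine maps of \cite{Man2}. We prove each of these statements in the form we need. The results that we quote are standard facts about $\infty$-categories, the basic geometry of diamonds, and the results of \cite{ECoD} listed in \S\ref{input}.

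We say ``category'' for $\infty$-category. We write $\Vstk$ for the category of small v-stacks and $\D(X)$ for the $\infty$-category $\D_{\et}(X,\Lambda)$. All functors are derived, and until \S\ref{end} the symbols $Rf_!$, $Rf^!$ refer to the functors of \cite{ECoD}. Cohomologically smooth means $\ell$-cohomologically smooth for all $\ell\neq p$. We use universes: $\Cat$ consists of large categories, and $\Ind$ freely adjoins small filtered colimits. Cofinality is meant in the sense of colimits, so right adjoints are cofinal.

\section{Statement of the enhanced result}

\subsection{Correspondences and enhanced operation maps}\label{corr}

Let $\CC$ be a category with two classes of maps, called forward and backward. Suppose that each contains the isomorphisms, is stable under composition, and is stable under pullback along the other, these pullbacks being assumed to exist. The category of correspondences \cite{Bar}, \cite[\S2]{HHLN} is the complete Segal space whose $n$-simplices are the diagrams $(X_{ij})_{0\le i\le j\le n}$ with forward maps $X_{ij}\to X_{i+1,j}$, backward maps $X_{ij}\to X_{i,j-1}$, and cartesian squares. Thus a morphism is a diagram $X_{00}\leftarrow X_{01}\to X_{11}$. We write $\Corr(\CC,E)$ when $E$ is the forward class and all maps are backward.

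Suppose that $\CC$ has finite products, and put $\CC_\amalg=(\CC^{\op,\amalg})^{\op}$. Its objects are finite families of objects of $\CC$. A map $(X_j)_{j\in J}\to(Y_i)_{i\in I}$ consists of a partially defined map $\alpha$ from $I$ to $J$ and maps
\begin{equation}\label{components}
X_j\to\textstyle\prod_{\alpha(i)=j}Y_i\qquad(j\in J).
\end{equation}
We call it forward if $\alpha$ is a bijection and all the maps \eqref{components} are forward. We call it backward if all the maps \eqref{components} are backward. The pullback of a forward map $(Y_i')\to(Y_i)$ has entries $X_j\times_{\prod Y_i}\prod Y_i'$. A functor $\D\colon\CC^{\op}\to\CAlg(\Cat)$ extends to a functor $\CC_\amalg^{\op}\to\Cat$, with $\D((Y_i))=\prod\D(Y_i)$, on which maps act by pullback and tensor product \cite[2.4.3.18, 2.4.1.7]{HA}.

\begin{defn}
Suppose that $\D$ takes values in $\CAlg(\PrL)$. An \emph{enhanced operation map} for $(\CC,E)$ is an extension of $\D$ from $\CC_\amalg^{\op}$ to a functor $\Corr(\CC_\amalg,E)\to\Cat$ such that the image $f_!$ of each $f\in E$ preserves colimits.
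\end{defn}

The category $\Corr(\CC_\amalg,E)$ is the operad of the symmetric monoidal structure on $\Corr(\CC,E)$ given by the product of $\CC$. So by \cite[2.4.1.7]{HA}, an enhanced operation map is the same as a lax symmetric monoidal functor $\Corr(\CC,E)\to\PrL$ extending $\D$. This is Mann's formulation \cite[\S A.5]{Man1}.

In \cite{GHW} the source is instead the simplicial set $\delta^*_{2,\{2\}}(\CC_\amalg)^{\mathrm{cart}}_{E,\mathrm{all}}$, whose simplices are the full cartesian grids $(X_{ij})_{0\le i,j\le n}$. Discarding the entries with $i>j$ maps it to $\Corr(\CC_\amalg,E)$.

\subsection{Input from \'etale cohomology}\label{input}

We use the following results of \cite{ECoD}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} (\S17, \S19.) The functor $\D$ is a hypercomplete v-sheaf of presentably symmetric monoidal stable categories. For an open immersion $j\colon U\to X$, the left adjoint $j_!$ of $j^*$ is fully faithful. Its image consists of the objects \emph{supported on $U$}, meaning that their stalks outside $U$ vanish.

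\item\label{S2} (\S18, Proposition 22.3.) A separated map $X\to S$ has a canonical compactification $X\subset\ol X^{/S}$, given on totally disconnected spaces by
\begin{equation}\label{cpt}
\ol X^{/S}(R,R^+)=X(R,R^\circ)\times_{S(R,R^\circ)}S(R,R^+).
\end{equation}
It is separated over $S$, is proper over $S$ if $X\to S$ is quasicompact, and equals $X$ if $X\to S$ is proper. The map $X\to S$ is compactifiable exactly when $X$ is open in $\ol X^{/S}$. This condition is v-local on $S$. For separated maps representable in locally spatial diamonds, it is also local on $X$. The class $\E$ contains open and closed immersions, and is stable under composition, base change and disjoint unions in the source.

\item\label{S3} (Propositions 22.8, 22.11.) Let $h\in\E$ be a quasicompact map of small v-sheaves of finite dim.trg, with canonical factorization $h=\ol h\circ j$. Then $Rh_!=\ol h_*j_!$, and the natural base change and projection maps for $\ol h_*$ are invertible on the image of $j_!$.

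\item\label{S4} (22.13--22.20.) Let $f\colon X\to Y$ be a map in $\E$ of quasiseparated locally spatial diamonds. Then
\[
Rf_!A=\colim_U\ \ol f^{/Y}_*A_U .
\]
Here $U$ runs over the opens of $X$ that are quasicompact over $Y$, and $A_U$ is the extension by zero of $A|_U$ to the compactification. This functor commutes with colimits and with base change. For general $f\in\E$, the functor $Rf_!$ is defined by descent along these base change isomorphisms.

\item\label{S5} (\S23, especially Proposition 23.16.) Separated cohomologically smooth maps lie in $\E$, and are stable under composition and base change. If $v\colon Y'\to Y$ is such a map, then $Rv^!$ is a twist of $v^*$ by an invertible object. Moreover, for $f\colon X\to Y$ in $\E$, the mate $v'^*Rf^!\to Rf'^!v^*$ of the base change isomorphism is invertible.
\end{enumerate}

By \eqref{cpt}, canonical compactification is functorial in the map $X\to S$ and commutes with fiber products. Factoring a map through its graph shows that
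\begin{equation}\label{cancel}
\text{if $gf\in\E$ and $g$ is separated, then $f\in\E$.}
\end{equation}

\subsection{The main theorem}

A \emph{smooth cover} is a surjective, separated, cohomologically smooth map. Let $\F$ be the class of maps $f\colon X\to Y$ of small v-stacks such that $fu\in\E$ for some smooth cover $u\colon U\to X$. This class contains $\E$ and is stable under base change. It is also stable under composition: if $U\to X$ and $V\to Y$ are such covers for $X\to Y$ and $Y\to Z$, then $U\times_YV\to X$ is one for $X\to Z$.

\begin{thm}\label{enhanced}
The functor $X\mapsto\D_{\et}(X,\Lambda)$, with its pullbacks and tensor products, extends to an enhanced operation map for $(\Vstk,\F)$ in which $f_!\simeq Rf_!$ for all $f\in\E$.
\end{thm}

We will see that a map of decent v-stacks is fine exactly when it lies in $\F$.

\section{Enhanced operations for compactifiable maps}

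\subsection{Supports in the canonical compactification}

In this subsection $T$ is an affinoid perfectoid space, and a bar denotes canonical compactification over $T$. If $X\to T$ lies in $\E$, then $X$ is a quasiseparated locally spatial diamond. Let
\[
\D_c(X/T)\subset\D(\ol X)
\]
be the full subcategory of objects supported on some quasicompact open of $X$.

\begin{lem}\label{support}
Let $X\to T$ and $Y\to T$ lie in $\E$, let $f\colon X\to Y$ be a map over $T$, and let $A\in\D_c(X/T)$.
\begin{enumerate}[label=(\roman*)]
\item Let $g\colon Z\to\ol Y$ be a map of small v-sheaves, and let $f'$, $g'$ be the projections from $\ol X\times_{\ol Y}Z$ to $Z$, $\ol X$. For every $B\in\D(Z)$, the natural map
\[
g^*\ol f_*A\otimes B\to f'_*(g'^*A\otimes f'^*B)
\]
is invertible.
\item We have $\ol f_*A\in\D_c(Y/T)$, and $(\ol f_*A)|_Y\simeq Rf_!(A|_X)$ naturally in $A$.
\end{enumerate}
\end{lem}

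\begin{proof}
Let $A$ be supported on the quasicompact open $U\subset X$. The map $\ol U\to\ol X$ is a proper injection, hence a closed immersion, and its image contains $U$. So $A$ is the pushforward of its restriction to $\ol U$. The same holds for $g'^*A\otimes f'^*B$ and the preimage of $\ol U$. In proving (i) we may therefore take $X=U$.

The map $h\colon U\to\ol Y$ is quasicompact of finite dim.trg, and it lies in $\E$ by \eqref{cancel}. By \eqref{cpt}, its canonical compactification is $\ol U\to\ol Y$. Thus (i) is \ref{S3}, applied to $h$ and to its base change.

For (ii), choose a quasicompact open $V\subset Y$ containing $f(U)$. Taking $g=\mathrm{id}$ and $B=\Lambda_V$ in (i) gives $\ol f_*A\otimes\Lambda_V\simeq\ol f_*A$, so $\ol f_*A$ is supported on $V$. Now take for $g$ the inclusion of $Y$, and $B=\Lambda$. Since $\ol X\times_{\ol Y}Y=\ol X^{/Y}$, the last claim follows from \ref{S4}.
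\end{proof}

\subsection{Enhanced operations over a base}

\begin{defn}
Let $\A$ be the full subcategory of the arrow category of $\Vstk$ spanned by $\E$. We call its objects \emph{pairs} and write them as $X/S$. A map $X'/S'\to X/S$ is \emph{forward} if $S'\to S$ is an isomorphism. It is \emph{backward} if $X'\to X\times_SS'$ is a closed immersion.
\end{defn}

Both classes are stable under composition and finite products. The pullback of a forward map $X/S\to Y/S$ along $Y'/S'\to Y/S$ is $(X\times_YY')/S'$, which is a pair by \eqref{cancel}. So each class is stable under pullback along the other. We get a category $\Corr(\A_\amalg)$ as in \S\ref{corr}.

Over a stacky base there may be too few relatively quasicompact opens. We therefore impose the support condition after pullback to affinoids, and allow formal filtered colimits.

\begin{cons}
For a pair $X/S$, put
\[
\HH(X/S)=\lim_{T\to S}\Ind\D\bigl(\ol{X_T}^{/T}\bigr),\qquad
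\HH_c(X/S)=\lim_{T\to S}\Ind\D_c(X_T/T),
\]
where $T$ runs over the affinoid perfectoid spaces over $S$. Then $\HH$ is a functor $\A^{\op}\to\CAlg(\Cat)$: it is the right Kan extension of $X/T\mapsto\Ind\D(\ol X^{/T})$ from the pairs with affinoid perfectoid base. Each $\HH_c(X/S)$ is a full subcategory of $\HH(X/S)$.

Restricting to $X_T$ and evaluating formal colimits gives a symmetric monoidal natural transformation
\[
\rho\colon\HH(X/S)\to\lim_{T\to S}\D(X_T)=\D(X),
\]
where the equality is \ref{S1}. We extend $\HH$ and $\rho$ to $\A_\amalg$ as in \S\ref{corr}, and put $\HH_c((a_i))=\prod\HH_c(a_i)$.
\end{cons}

\begin{rem}\label{adj}
Let $L_T\colon\mathcal B_T\to\mathcal B'_T$ be a map of diagrams of categories, with limit $L$, and suppose that each $L_T$ has a right adjoint $R_T$. Let $A=(A_T)\in\lim\mathcal B'_T$, and suppose that the exchange maps $t^*R_TA_T\to R_{T'}A_{T'}$ are invertible for all transition functors $t^*$. Then $RA=(R_TA_T)$ lies in $\lim\mathcal B_T$, and $\Map(B,RA)\simeq\Map(LB,A)$ for all $B$. Indeed, the $R_T$ define a right adjoint on all sections of the associated cocartesian fibrations \cite[7.3.2.6]{HA}, and the limits are the full subcategories of cocartesian sections.
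\end{rem}

\begin{lem}\label{H}
\begin{enumerate}[label=(\roman*)]
\item The functor $\rho\colon\HH_c(X/S)\to\D(X)$ has a fully faithful right adjoint $r$.
\item If $g$ is a backward map of $\A_\amalg$, then $g^*$ preserves $\HH_c$.
\item If $f\colon a\to b$ is a forward map of $\A_\amalg$, there is a functor $f_*\colon\HH_c(a)\to\HH_c(b)$ with
\[
\Map(B,f_*A)\simeq\Map(f^*B,A)
\]
naturally in $A\in\HH_c(a)$ and $B\in\HH(b)$. It preserves the maps inverted by $\rho$.
\item For a cartesian square of a forward map $f$ and a backward map $g$, the exchange map $g^*f_*\to f'_*g'^*$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) First let $S=T$ be affinoid perfectoid. Let $rA$ be the formal colimit of the $A_U$, for $U\subset X$ quasicompact open. If $B\in\D_c(X/T)$ is supported on $V$, then
\[
\Map(B,rA)=\colim_{U\supset V}\Map(B,A_U)=\Map(B|_V,A|_V)=\Map(\rho B,A).
\]
Hence $r$ is right adjoint to $\rho$, and the counit $\rho rA\to A$ is invertible. For $T'\to T$, the opens $U_{T'}$ are cofinal among the quasicompact opens of $X_{T'}$. So Remark \ref{adj} gives the claim for general $S$.

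(ii) We may assume that $g$ is a map $X'/T\to(X_i/T)_i$ over an affinoid perfectoid $T$, and consider objects $A_i\in\D_c(X_i/T)$. Let $X$ be the product of the $X_i$ over $T$. The exterior product of the $A_i$ is supported on a quasicompact open $U\subset X$. Since $X'\to X$ is a closed immersion, we have $\ol{X'}\times_{\ol X}X=\ol{X'}^{/X}=X'$. So the preimage of $U$ in $\ol{X'}$ is a quasicompact open of $X'$.

(iii) It suffices to treat a single map $X/S\to Y/S$. Over each $T$, the functor $\Ind(\ol f_T^*)$ has the right adjoint $\Ind(\ol f_{T*})$. By Lemma \ref{support}, this adjoint preserves $\Ind\D_c$, and on that subcategory it commutes with change of $T$. Remark \ref{adj} now provides $f_*$. Over each $T$ we have $\rho f_*\simeq Rf_{T!}\,\rho$, by Lemma \ref{support}(ii) and because $Rf_{T!}$ preserves colimits. This gives the last assertion.

(iv) We may assume that the source of $g$ is a single pair. By factoring $f$, we may also assume that all its components but one, say $f_1$, are identities. If $g$ does not involve that entry, there is nothing to prove. Otherwise the exchange map has the form
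\[
g_1^*f_{1*}A\otimes B\to f'_*(g_1'^*A\otimes f'^*B),
\]
where $B$ is the tensor product of the pullbacks of the other entries. Over each $T$, this is a formal filtered colimit of the isomorphisms of Lemma \ref{support}(i).
\end{proof}

\begin{prop}\label{based}
There is a functor $\widetilde\D\colon\Corr(\A_\amalg)\to\Cat$ whose restriction to backward maps is $(X_i/S_i)\mapsto\D((X_i))$, and which sends a forward map $f$ to $\rho f_*r$. Its base change isomorphisms are induced by those of Lemma \ref{H}(iv).
\end{prop}

\begin{proof}
Let $\mathcal M\to\A_\amalg$ be the cartesian fibration classified by $a\mapsto\HH(a)^{\op}$. A map $(a,A)\to(b,B)$ over $f$ is thus a map $f^*B\to A$ in $\HH(a)$. Call a map of $\mathcal M$ forward if its image is forward, and backward if it is cartesian with backward image. The required pullbacks exist, since a square over a cartesian square is cartesian when two parallel edges are cartesian lifts. Let $\mathcal N\subset\Corr(\mathcal M)$ be the full subcategory of those $(a,A)$ with $A\in\HH_c(a)$.

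We claim that $\mathcal N\to\Corr(\A_\amalg)$ is a cocartesian fibration. Its fiber over $b$ is $\HH_c(b)^{\op}$. By Lemma \ref{H}(ii) and (iii), the space of maps $(a,A)\to(b,B)$ over a correspondence $a\xleftarrow{g}c\xrightarrow{f}b$ is
\[
\Map_{\HH(c)}(f^*B,g^*A)\simeq\Map_{\HH_c(b)}(B,f_*g^*A).
\]
So the correspondence has a locally cocartesian lift $(a,A)\to(b,f_*g^*A)$. Take a second correspondence $b\xleftarrow{h}d\xrightarrow{e}b'$, and let $h'$, $f'$ be the projections from $c\times_bd$ to $c$, $d$. The composite of the two lifts differs from the lift of the composite by the exchange map
\[
e_*h^*f_*g^*A\to e_*f'_*h'^*g^*A,
\]
which is invertible by Lemma \ref{H}(iv). Thus locally cocartesian edges compose, and the claim follows \cite[2.4.2.8]{HTT}.

Straightening and passing to opposite categories, we obtain a functor $a\mapsto\HH_c(a)$ on $\Corr(\A_\amalg)$. Over the backward maps, $\Corr(\mathcal M)$ is the dual cocartesian fibration of $\mathcal M$, which classifies the same functor as $\mathcal M$ \cite{BGN}. So on backward maps our functor is the given subfunctor of $\HH$.

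Finally, the maps inverted by $\rho$ are preserved by every $g^*$, since $\rho$ is natural, and by every $f_*$, by Lemma \ref{H}(iii). Let $\widetilde\D$ be the functor obtained by inverting them in each $\HH_c(a)$. By Lemma \ref{H}(i), $\rho$ identifies the localization with $\D((X_i))$, naturally for backward maps.
\end{proof}

\subsection{Forgetting the base}

Consider the posets
\[
Q_n=\{(i,k,j): i\le k\le j\}\subset[n]\times[n]^{\op}\times[n],\qquad
P_n=\{(i,j): i\le j\}\subset[n]\times[n].
\]
They and the projection $\pi\colon Q_n\to P_n$ are functorial in $[n]$. For example, $Q_1$ is the zigzag $000\to001\leftarrow011\to111$ of \eqref{zigzag}.

\begin{lem}\label{poset}
Restriction along $\pi$ identifies $\Fun(P_n,\Cat)$ with the full subcategory of functors $Q_n\to\Cat$ that invert the arrows changing only $k$.
\end{lem}

\begin{proof}
Let $F$ be such a functor. The value of its left Kan extension $\pi_!F$ at $(i,j)$ is the colimit of $F$ over the triples $(i',k',j')$ with $i'\le i$ and $j'\le j$. The subposet $R$ where $j'=j$ is reflective, hence cofinal. The projection $R\to[i]$ has the left adjoint $i'\mapsto(i',j,j)$, so it is cofinal too. Since $F$ inverts the counit of this adjunction, $F|_R$ factors through the projection. Hence $(\pi_!F)(i,j)\simeq F(i,j,j)$, and the unit $F\to\pi^*\pi_!F$ is invertible. As $\pi$ is surjective, $\pi^*$ is conservative, so the counit of $\pi_!\dashv\pi^*$ is invertible as well.
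\end{proof}

\begin{thm}\label{seed}
There is an enhanced operation map for $(\Vstk,\E)$ whose functors $f_!$ and base change isomorphisms are those of \cite{ECoD}.
\end{thm}

\begin{proof}
Let $\sigma=(X_{ij})$ be an $n$-simplex of $\Corr(\Vstk_\amalg,\E)$. For $i\le k\le j$, the forward map $X_{ij}\to X_{kj}$ is an object of $\A_\amalg$. We define a functor $\phi_\sigma\colon Q_n\to\Corr(\A_\amalg)$ by sending an $m$-simplex $(i_s,k_s,j_s)_{0\le s\le m}$ to the diagram
\begin{equation}\label{formula}
\bigl(X_{i_sj_t}\,/\,X_{k_tj_t}\bigr)_{0\le s\le t\le m}.
\end{equation}

Let us check that this is an $m$-simplex of $\Corr(\A_\amalg)$. The maps that change $s$ fix the base, so they are forward. A map that changes $t$ is a composite
\[
X_{ij'}/X_{k'j'}\to X_{ij'}/X_{kj'}\to X_{ij}/X_{kj},\qquad i\le k'\le k\le j\le j'.
\]
The first arrow is backward because $X_{k'j'}\to X_{kj'}$ is separated, so that the graph $X_{ij'}\to X_{ij'}\times_{X_{kj'}}X_{k'j'}$ is entrywise a closed immersion. The second is backward because it is a cartesian square of $\sigma$. The squares of \eqref{formula} are cartesian because those of $\sigma$ are. Finally, \eqref{formula} is the restriction of $\sigma$ along a map of posets, and these maps commute strictly with the simplicial operators in $m$ and $n$. So $\phi_\sigma$ is a functor, natural in $\sigma$ and $[n]$.

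An arrow of $Q_n$ changing only $k$ goes to a backward map which is the identity on $X_{ij}$, and $\widetilde\D$ inverts such a map. By Lemma \ref{poset}, $\widetilde\D\circ\phi_\sigma$ descends uniquely to $P_n$. Restricting to the diagonal $[n]\subset P_n$ gives maps
\[
\Map\bigl([n],\Corr(\Vstk_\amalg,\E)\bigr)\to\Map(P_n,\Cat)\to\Map([n],\Cat),
\]
natural in $[n]$. This is a map of complete Segal spaces, that is, a functor $\Corr(\Vstk_\amalg,\E)\to\Cat$.

If $\sigma$ comes from $\Vstk_\amalg^{\op}$, so that $X_{ij}=X_j$, then $\phi_\sigma$ is the projection to $j$ followed by $j\mapsto X_j/X_j$. Hence our functor extends $\D$.

For $f\colon X\to Y$ in $\E$, the functor $f_!$ is $\rho f_*r$, formed for $X/Y\to Y/Y$. Unwinding the definitions, for every affinoid perfectoid $T\to Y$ we have
\[
(f_!A)|_T=\colim_{U\subset X_T}\ \ol f_{T*}(A|_{X_T})_U ,
\]
and the transition isomorphisms in $T$ are the natural base change maps. This is the definition of $Rf_!$ in \ref{S4}. In particular $f_!$ preserves colimits. The base change isomorphism along $Y'\to Y$ comes from the exchange map for $X/Y\to Y/Y\leftarrow Y'/Y'$. Over each $T\to Y'$ it is the identity of the displayed colimit, as it is in \cite{ECoD}.
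\end{proof}

\subsection{Codescent}

For a small v-stack $Z$, let $\E_{/Z}\subset\Vstk_{/Z}$ be the full subcategory of maps in $\E$. All its morphisms lie in $\E$, by \eqref{cancel}. So Theorem \ref{seed} gives a functor $\E_{/Z}\to\PrL$ with transition functors $f_!$.

\begin{prop}\label{codescent}
If $U_\bullet$ is the \v Cech nerve of a smooth cover $U\to Z$, then $\colim_n\D(U_n)\to\D(Z)$ is an equivalence in $\PrL$.
\end{prop}

\begin{proof}
We must show that $\D(Z)$ is the limit of the $\D(U_n)$ along $!$-pullbacks. Put $U_{-1}=Z$ and consider $\D(U_m\times_ZU_n)$ for $m,n\ge-1$. Theorem \ref{seed} makes this a diagram with $*$-pullbacks in $m$ and $!$-pushforwards in $n$. In the variable $m$ we keep only the face maps, which are cohomologically smooth. By \ref{S5} the mixed squares are then right adjointable. So we may pass to right adjoints in $n$ \cite[4.7.4.18]{HA}.

For fixed $n\geq-1$, the resulting augmented diagram in $m$ is a limit diagram by \ref{S1}. For fixed $m\ge0$, the augmented diagram in $n$ is a limit diagram too: the map $U_m\times_ZU\to U_m$ has a section, so its \v Cech nerve is split in $\E_{/Z}$. Therefore, with $m,n\geq0$,
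\[
\D(Z)\simeq\lim_m\D(U_m)\simeq\lim_{m,n}\D(U_m\times_ZU_n)\simeq\lim_n\D(U_n).\qedhere
\]
\end{proof}

\section{Passing to stacky maps}

\subsection{Decent v-stacks and fine morphisms}

The two lemmas of this subsection translate between $\F$ and the terminology of Theorem \ref{main}. The proof of Theorem \ref{enhanced} does not use them.

\begin{lem}\label{fine}
Decent v-stacks are stable under finite limits. A map between them is fine if and only if it lies in $\F$.
\end{lem}

\begin{proof}
Locally separated locally spatial diamonds are stable under binary products and fiber products. Replacing a chart by the disjoint union of a suitable open cover, we see that each decent $X$ has a chart $X_0\to X$ which is a smooth cover.

The final object is decent, with chart $\Spa\mathbf F_p(\!(t^{1/p^\infty})\!)$. Let $P=X\times_ZY$ with $X,Y,Z$ decent. The smooth cover $X_0\times_ZY_0\to P$ is a chart, because its source is the pullback of the diagonal of $Z$ to $X_0\times Y_0$. The pullback of the diagonal of $P$ along a map $T\to P\times P$ has the form $I_X\times_{I_Z}I_Y$, where $I_X,I_Y,I_Z$ are pullbacks to $T$ of the diagonals of $X,Y,Z$. So $P$ is decent.

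Let $f\colon X\to Y$ be fine, with lift $W\to V$. Cover $W$ by opens $W_i$ such that $W_i\to X$ is separated and cohomologically smooth, $W_i\to V$ lies in $\E$, and $W_i$ maps into an open $V_i\subset V$ with $V_i\to Y$ in $\E$. Then $\coprod W_i\to X$ is a smooth cover whose composite with $f$ lies in $\E$.

Conversely, let $u\colon U\to X$ be a smooth cover with $fu\in\E$. Then $W=X_0\times_XU\times_YY_0$ is a smooth cover of $X_0$, hence a chart of $X$. The map $W\to Y_0$ lies in $\E$, so $f$ is fine.
\end{proof}

\begin{lem}\label{rep}
If $f\colon X\to Y$ lies in $\F$, and is separated and representable in locally spatial diamonds, then $f\in\E$.
\end{lem}

\begin{proof}
By \ref{S2} we may assume that $Y$ is affinoid perfectoid and $X$ is spatial. Choose a quasicompact smooth cover $u\colon U\to X$ with $fu\in\E$. Since $u$ is surjective, $\mathrm{dim.trg}\,f\le\mathrm{dim.trg}\,fu<\infty$. It remains to see that the quasicompact injection $X\to\ol X=\ol X^{/Y}$ is open.

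The map $h\colon U\to\ol X$ lies in $\E$ by \eqref{cancel}. Fix $\ell\ne p$ and put $K=Rh_!Ru^!\Fl$. By \ref{S3} we have $K|_X=Ru_!Ru^!\Fl$. Also, the stalks of $K$ outside $X$ vanish. Indeed, if the closed point of $\Spa(C,C^+)\to\ol X$ lies outside $X$, then the base change of $h$ factors through the complement of that point, and the projection formula applies. The counit $K|_X\to\Fl$ splits after applying $Ru^!$, hence after applying $u^*$. So it is surjective on $H^0$.

Let $Z\to\ol X$ be a map from a strictly totally disconnected space. The preimage $Z'$ of $X$ is a subspace of $Z$ containing all points of rank one. Each point of $Z'$ has an open neighborhood $N\subset Z$ with a section of $H^0(K)$ that maps to $1$ on $N\cap Z'$. The support of this section is closed in $N$ and contains all points of rank one, so it is all of $N$. Hence $N\subset Z'$, and $Z'$ is open.
\end{proof}

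\subsection{One Kan extension}

We use the following standard fact. Let $\mathcal V$ be a cocomplete symmetric monoidal category whose tensor product preserves colimits in each variable. Then the left Kan extension of a lax symmetric monoidal functor to $\mathcal V$, along a symmetric monoidal functor, is lax symmetric monoidal, and the unit of the extension is a monoidal transformation. See \cite[\S3.1.3]{HA}, or \cite[\S3]{BMS} for a treatment by Day convolution.

Our indexing categories are large. So we choose a symmetric monoidal full embedding $\PrL\subset\mathcal V$ preserving small colimits, where $\mathcal V$ has the above properties for large colimits \cite[4.8.1.10]{HA}.

\begin{proof}[Proof of Theorem \ref{enhanced}]
Let $\D'\colon\Corr(\Vstk,\F)\to\mathcal V$ be the left Kan extension of the functor $\Corr(\Vstk,\E)\to\PrL$ of Theorem \ref{seed}. It suffices to show that the unit $\D(Y)\to\D'(Y)$ is invertible for every $Y$.

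The object $\D'(Y)$ is the colimit of $\D(X)$ over the comma category $J$ of correspondences $X\leftarrow Z\to Y$ with $Z\to Y$ in $\F$. Let $I$ be the category whose objects are the maps $Z\to Y$ in $\F$, and whose morphisms are the $Y$-maps in $\E$. Consider the functor $I\to J$ sending $Z$ to $(Z=Z\to Y)$. A map in $J$ from $(X\leftarrow Z\to Y)$ to $(Z'=Z'\to Y)$ is a correspondence $X\leftarrow W\to Z'$, with $W\to Z'$ in $\E$, together with an isomorphism $W\simeq Z$ over $X\times Y$. This is the same as a map $Z\to Z'$ in $I$. So $I\to J$ is a right adjoint, and
\[
\D'(Y)\simeq\colim_{Z\in I}\D(Z),
\]
the transition functors being $!$-pushforwards.

The full subcategory $\E_{/Y}\subset I$ has the final object $Y$. It is therefore enough to show that $\D|_I$ is left Kan extended from $\E_{/Y}$. Fix $Z\in I$. The relevant comma category is the full subcategory $K\subset\E_{/Z}$ of those $W$ for which $W\to Y$ lies in $\E$. By the definition of $\F$, it contains a smooth cover $U\to Z$.

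For $n\ge0$, the functor $K\to\E_{/U_n}$ sending $W$ to $W\times_ZU_n$ is right adjoint to the forgetful functor. So it is cofinal, and $\colim_{W\in K}\D(W\times_ZU_n)\simeq\D(U_n)$. Applying Proposition \ref{codescent} to each $W$ and then to $Z$, we get
\[
\colim_{W\in K}\D(W)\simeq\colim_n\colim_{W\in K}\D(W\times_ZU_n)\simeq\colim_n\D(U_n)\simeq\D(Z).
\]
All these equivalences commute with the canonical maps to $\D(Z)$, so we are done.
\end{proof}

\subsection{End of the proof}\label{end}

By Lemma \ref{fine}, the functor of Theorem \ref{enhanced} restricts to decent v-stacks and fine maps. Composing with the map of \S\ref{corr} gives
\[
\delta^*_{2,\{2\}}(\Vstk^{\mathrm{dct}}_\amalg)^{\mathrm{cart}}_{\F,\mathrm{all}}\to\Cat .
\]
Its pullback part is $\D_{\et}(-,\Lambda)$ with its symmetric monoidal structure, and its pushforwards are left adjoints. By Lemma \ref{rep}, they agree with those of \cite{ECoD} on separated maps representable in locally spatial diamonds. This is the enhanced theorem as stated in \cite[\S2.2]{GHW}.

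\begin{proof}[Proof of Theorem \ref{main}]
Let $Rf_!$ be the functor induced by $f_!$ on homotopy categories. We have just seen (1). Restriction to forward maps gives (2). The two sides of (3) come from two factorizations of the correspondence $(X,Y)\leftarrow X\to Y$, one through $X$ and one through $(Y,Y)$. The two sides of (4) come from the factorizations of $X\leftarrow X\times_YY'\to Y'$ through $Y$ and through $X\times_YY'$. Finally, $f_!$ is a morphism of $\PrL$, which gives (5).
\end{proof}

\begin{thebibliography}{HHLN}

\bibitem[Bar]{Bar} C. Barwick, \emph{Spectral Mackey functors and equivariant algebraic K-theory (I)}, Adv. Math. 304 (2017).

\bibitem[BGN]{BGN} C. Barwick, S. Glasman and D. Nardin, \emph{Dualizing cartesian and cocartesian fibrations}, Theory Appl. Categ. 33 (2018).

\bibitem[BMS]{BMS} S. Ben-Moshe and T. M. Schlank, \emph{Higher semiadditive algebraic K-theory and redshift}, arXiv:2111.10203.

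\bibitem[Chu]{Chu} X. Chu, \emph{Two-dimensional localizations}, arXiv:2612.24856.

\bibitem[CKN]{CKN} S. Carmeli, G. Kapon and N. Nissan, \emph{Six functor formalisms via internal higher algebra}, arXiv:2609.37520.

\bibitem[CLL]{CLL} B. Cnossen, T. Lenz and S. Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[ECoD]{ECoD} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[GHW]{GHW} D. Gulotta, D. Hansen and J. Weinstein, \emph{An enhanced six-functor formalism for diamonds and v-stacks}, arXiv:2202.12467.

\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HHLN]{HHLN} R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, arXiv:2011.11042.

\bibitem[HKW]{HKW} D. Hansen, T. Kaletha and J. Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi 10 (2022).

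\bibitem[HM]{HM} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, 2009.

\bibitem[LZ]{LZ} Y. Liu and W. Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem[LZ2]{LZ2} Y. Liu and W. Zheng, \emph{Gluing restricted nerves of $\infty$-categories}, arXiv:1211.5294.

\bibitem[Man1]{Man1} L. Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[Man2]{Man2} L. Mann, \emph{The 6-functor formalism for $\mathbf Z_\ell$- and $\mathbf Q_\ell$-sheaves on diamonds}, arXiv:2209.08135.

\bibitem[Sch]{Sch} P. Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\end{thebibliography}

\end{document}
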